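\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pH}{{}^p\mathcal{H}}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Rad}{Rad}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{re}[teo]{Remark}

\begin{document}

\title[$L$-classes without the Decomposition Theorem]{The Brasselet-Sch\"urmann-Yokura conjecture for rational homology manifolds without the Decomposition Theorem}
\author{Claude}
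\date{Autonomous unpublished manuscript}

\begin{abstract}
Brasselet, Sch\"urmann and Yokura conjectured that the Hirzebruch class $T_{1,*}(X)$ of a compact complex algebraic rational homology manifold $X$ is its Goresky-MacPherson $L$-class. The known proofs rest on the Decomposition Theorem or on mixed Hodge modules. We give a short proof that uses neither. It yields the stronger identity of cobordism classes, with no projectivity assumption. The key step is a direct proof, by an estimate on harmonic forms, of the Hodge-Riemann relations for singular affine varieties. A family of double covers reduces the conjecture to these relations and to the classical Hodge index theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hirzebruch classes and $L$-classes of singular varieties}
The Hirzebruch class $T_y^*$ of a complex manifold \cite{H} gives the Chern class, the Todd class and the $L$-class at $y=-1,0,1$. In \cite{BSY}, J.-P. Brasselet, J. Sch\"urmann and S. Yokura extended it to a transformation $T_{y,*}$ from the Grothendieck group $K_0(var/X)$ of varieties over $X$ to homology, and they set $T_{y,*}(X):=T_{y,*}[id_X]$.

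The $L$-class has another extension $L_*(X)$ to compact singular varieties, due to M. Goresky and R. MacPherson \cite{GM}. It is the value at the intersection complex $IC_X$ of a transformation $L_*\colon\Omega_\R(X)\to H_*(X;\Q)$ defined on the cobordism group of self-dual real complexes \cite{CS}, \cite{You}. The two theories are linked by the homomorphism
$$sd_\R\colon K_0(var/X)\to\Omega_\R(X)$$
of \cite{BSY}, which sends a proper morphism $g\colon Y\to X$ with $Y$ smooth and connected to the class of $Rg_*\R_Y[\dim Y]$. For compact $X$ it satisfies
\begin{equation}\label{eq:TL}
T_{1,*}=L_*\circ sd_\R
\end{equation}
(see \cite{AMS} for the normalization of $L_*$). The following statement was conjectured in \cite{BSY}.

\begin{teo}\label{teo:BSY}
Let $X$ be a compact complex algebraic variety. If $X$ is a rational homology manifold, then $T_{1,*}(X)=L_*(X)$.
\end{teo}

Apart from special cases, which are surveyed in \cite{AMS}, we know of three proofs.
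\begin{itemize}
\item[$-$] J. Fern\'andez de Bobadilla and I. Pallar\'es \cite{FP} proved the projective case. They use cubical hyperresolutions, the Decomposition Theorem and the relative Hard Lefschetz Theorem.
\item[$-$] With M. Saito \cite{FPS}, they gave a shorter proof for all compact varieties. It factors $sd_\R$ through the Grothendieck group of mixed Hodge modules, and it depends on Saito's direct image theorem for polarized Hodge modules \cite[Theorem 5.3.1]{Sa}.
\item[$-$] S. Tan \cite{Tan} recently proved the more general conjecture on intersection Hirzebruch classes, building on \cite{FPS}. We do not treat that generalization.
\end{itemize}

\subsection{Main results}
We give a new proof of the following identity. For projective $X$ it is the main theorem of \cite{FP}, and in general it is due to \cite{FPS}.

\begin{teo}\label{teo:main}
Let $X$ be a complex algebraic variety of pure dimension $n$, not necessarily compact. If $X$ is a rational homology manifold, then
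$$sd_\R[id_X]=[\R_X[n],\sigma_X]\in\Omega_\R(X),$$
where $\sigma_X$ is the pairing given by multiplication.
\end{teo}

Since $IC_X=\R_X[n]$ for such $X$, Theorem \ref{teo:BSY} follows by applying $L_*$ and using (\ref{eq:TL}). The proof has two ingredients.

\subsubsection{\textbf{\em Hodge-Riemann relations for affine varieties}}
The following is all that we need to know about polarizations on singular varieties. It is proved in Section \ref{sec:HR}.

\begin{teo}\label{teo:HR}
Let $U$ be an affine variety of pure dimension $d$, with arbitrary singularities. The radical $\Rad$ of the form $\int_U\alpha\cup\beta$ on $H^d_c(U)$ is a mixed Hodge substructure. The quotient $H^d_c(U)/\Rad$ is pure of weight $d$, and it is polarized by $(-1)^{d(d-1)/2}\int_U$.
\end{teo}

This could be deduced from the Hodge-Riemann relations for intersection cohomology \cite{Sa}, \cite{dCM2}, which are proved together with the Decomposition Theorem. Our point is that it has a one-page proof. The idea of perturbing the pull-back of a K\"ahler class comes from M. A. de Cataldo and L. Migliorini \cite{dCM1}, \cite{dCM2}. They control the limit by Lefschetz theorems, whereas we use dominated convergence.

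\subsubsection{\textbf{\em Detecting Witt classes by double covers}}
To a perverse sheaf on an affine variety we attach its cohomology on the double covers $z^2=f(x)+t$, where $f$ is a variable quadratic polynomial vanishing at the origin. We keep the part on which the monodromy around $t=0$ has eigenvalue $-1$. This gives an exact functor $\Phi$ to local systems, which respects duality. Every non-zero Witt class is detected, \'etale locally, by such a functor (Proposition \ref{prop:detect}). So it suffices to check Theorem \ref{teo:main} after applying $\Phi$, where it becomes a statement about the general fibres of a family. This is done in Section \ref{sec:Witt}, by means of an additive invariant $h$ of families constructed in Section \ref{sec:groth}.

The functor $\Phi$ is a variant of Brylinski's Radon transform \cite{Br} and of Katz's middle convolution \cite{Ka}, and its exactness is proved in the usual way. Universal cyclic covers also appear in the recent preprint \cite{CC}, where they serve to deduce the Decomposition Theorem from Deligne's theorems on local systems. The invariant $h$ is an elementary analogue, for local systems, of the transformation $\mathrm{Pol}$ of \cite{FPS}. The independence of the polarization and the cancellation of primitive parts that enter its construction go back to \cite{FP}, \cite{FPS} and \cite{H}.

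\subsection{Background}
The proof relies on the following standard results.
\begin{enumerate}
\item[(a)] Resolution of singularities. It implies that $K_0(var/X)$ is generated by projective morphisms $Y\to X$ with $Y$ smooth and connected.
\item[(b)] Hodge theory on compact K\"ahler manifolds: harmonic forms, the Lefschetz decomposition and the Hodge-Riemann relations \cite{Hu}.
\item[(c)] Deligne's mixed Hodge structure on $H^*_c(Z)$. It is the classical Hodge structure if $Z$ is smooth and projective. It is compatible with proper pull-back and with the long exact sequence of a closed subvariety and its complement \cite{De}, \cite[Chapter 5]{PS}.
\item[(d)] The formalism of constructible complexes and perverse sheaves, including Artin's vanishing theorem: if $q$ is an affine morphism and $F$ is perverse, then $Rq_!F\in{}^pD^{\geq0}$ and $Rq_*F\in{}^pD^{\leq0}$ \cite[4.1.1, 4.1.2]{BBD}.
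\end{enumerate}
We do not use the Decomposition Theorem, the relative Hard Lefschetz Theorem, Hodge modules, limit mixed Hodge structures or the semi-simplicity of monodromy.

\subsection*{Conventions}
(i) Varieties are reduced and possibly reducible. Sheaves and cohomology have real coefficients.

(ii) Let $Y$ have pure dimension $m$. Multiplication, with no sign, followed by the fundamental class $\R_Y[2m]\to\DD_Y$ defines a $(-1)^m$-symmetric pairing $\sigma_Y\colon\R_Y[m]\otimes\R_Y[m]\to\DD_Y$. If $Y$ is a rational homology manifold, then $\sigma_Y$ is perfect and $\R_Y[m]=IC_Y$ is perverse.

(iii) The Weil operator $C$ acts on $H^{p,q}$ by $i^{p-q}$, and a polarization $Q$ satisfies $Q(Cv,v)>0$ for real $v\neq0$. We put $\epsilon_k:=(-1)^{k(k-1)/2}$, so that $\epsilon_{k+2}=-\epsilon_k$.

\section{An invariant on the Grothendieck group of varieties}\label{sec:groth}

In this section we recall the Witt groups that we need. We then show that the middle intersection form of a smooth projective family extends to an additive invariant of all families.

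\subsection{Witt groups}
For a smooth connected variety $B$, let $\Loc(B)$ be the category of local systems of finite rank defined on dense Zariski open subsets of $B$. Objects and morphisms are taken up to shrinking the open subset. Both $\Loc(B)$ and the category $\Perv(X)$ of perverse sheaves on a variety $X$ are abelian categories of finite length with an exact duality.

A \emph{form} in either category is an object with a perfect symmetric or skew-symmetric pairing. A subobject $I$ is \emph{isotropic} if $I\subset I^\perp$, and \emph{Lagrangian} if $I=I^\perp$. A form is \emph{metabolic} if it has a Lagrangian, and \emph{anisotropic} if it has no non-zero isotropic subobject. The Witt group $W_+$ (resp.\ $W_-$) consists of the symmetric (resp.\ skew-symmetric) forms, up to isometry and addition of metabolic forms. Reversing the sign of the pairing gives the opposite class. We put $W=W_+\oplus W_-$. The next lemma is well known, see \cite{You}, \cite{SW}.

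\begin{lem}\label{lem:witt}
Every element of $W_\pm$ is the class of an anisotropic form. An anisotropic form $V$ is a semi-simple object, and its class vanishes only if $V=0$.
\end{lem}

\begin{proof}
If $I\subset V$ is isotropic, then $I^\perp$ embeds as a Lagrangian in the sum of $V$ and the opposite of $I^\perp/I$. Thus $[V]=[I^\perp/I]$, and a representative of minimal length is anisotropic.

Let $V$ be anisotropic. Every subobject $I$ satisfies $I\cap I^\perp=0$, so $V=I\oplus I^\perp$. If $[V]=0$, there is a form $M$ with a Lagrangian $J$ such that $V\oplus M$ has a Lagrangian $\Lambda$. The image of $\Lambda\cap(V\oplus J)$ in $V$ is then a Lagrangian, so $V=0$.
\end{proof}

A metabolic form in $\Perv(X)$ is cobordant to zero, and a self-dual complex is cobordant to its perverse cohomology $\pH^0$. This holds for each of the definitions of $\Omega_\R(X)$ in use (\cite[Example 6.6]{You}, \cite[Section 1.1]{FPS}). For a proper morphism $g\colon Y\to X$ from a rational homology manifold of pure dimension $m$, put
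$$\langle Y\rangle:=[\pH^0(Rg_*\R_Y[m],g_*\sigma_Y)]\in W(\Perv X).$$
We thus have a homomorphism
\begin{equation}\label{eq:WOmega}
W(\Perv X)\to\Omega_\R(X),\qquad \langle Y\rangle\mapsto[Rg_*\R_Y[m],g_*\sigma_Y].
\end{equation}

\subsection{The Hodge index theorem in families}
Let $\cM(B)$ be the category of objects of $\Loc(B)$ endowed with a real mixed Hodge structure on each stalk. We impose no relation between the structures at different points. Morphisms are morphisms of local systems that respect these structures over some dense Zariski open set. This category is abelian of finite length, so $K_0(\cM(B))$ is free on the simple objects. A \emph{polarization of weight $w$} of an object is a flat pairing that makes each stalk a polarized pure Hodge structure of weight $w$.

\begin{lem}\label{lem:pol}
There is a homomorphism $\pol\colon K_0(\cM(B))\to W(\Loc B)$ such that
\begin{equation}\label{eq:pol}
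\pol(V)=(-1)^w[V,\epsilon_wQ]
\end{equation}
whenever $Q$ is a polarization of weight $w$ of $V$, and such that $\pol(V)=0$ if $V$ is simple and has no polarization.
\end{lem}

\begin{proof}
Let $Q,Q'$ be polarizations of a simple object $V$. Then $Q'=Q(u\,\cdot,\cdot)$ for an endomorphism $u$ of $V$ in $\cM(B)$. On a stalk, $u$ is self-adjoint and positive for the scalar product $Q(C\,\cdot,\cdot)$, so it has an eigenvalue $\lambda>0$. As $V$ is simple, $u=\lambda$, and $\sqrt\lambda$ is an isometry between the two forms. Hence $\pol$ is well defined on simple objects, and we extend it additively.

A polarization restricts to a polarization on any subobject and on its orthogonal complement. So a polarized object is an orthogonal sum of simple polarized objects, and (\ref{eq:pol}) holds in general.
\end{proof}

Let $g\colon Z\to B$ be any morphism. The constructible sheaf $R^kg_!\R$ has stalks $H^k_c(Z_b)$, so it defines an object of $\cM(B)$. By the long exact sequence of a closed subvariety, we obtain a homomorphism
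$$h\colon K_0(var/B)\to W(\Loc B),\qquad h[Z]:=\sum_k(-1)^k\pol(R^kg_!\R).$$
We write $\int$ for the pairing $\int_{Z_b}\alpha\cup\beta$ on the middle cohomology of the general fibres.

\begin{propo}\label{prop:index}
Let $g\colon Z\to B$ be projective, with $Z$ smooth of pure dimension $\dim B+d$. Then $h[Z]=[R^dg_*\R,\int]$.
\end{propo}

\begin{proof}
Shrink $B$ so that $g$ is smooth. Let $\ell$ be a relatively ample class, and let $P^k\subset R^kg_*\R$ be the primitive part, for $k\leq d$. Put $I_k(\alpha,\beta)=\int\ell^{d-k}\cup\alpha\cup\beta$ on $P^k$. The total cohomology is the direct sum of the objects $\ell^jP^k$ with $0\leq j\leq d-k$. The object $\ell^jP^k$ has weight $k+2j$, its local system is $P^k$, and it is polarized by $\epsilon_kI_k$. Since $\epsilon_{k+2j}\epsilon_k=(-1)^j$, we get
$$h[Z]=\sum_{k\leq d}\ \sum_{j=0}^{d-k}(-1)^j[P^k,I_k]=\sum_{j\geq0}[P^{d-2j},I_{d-2j}].$$
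The last sum is the class of the orthogonal decomposition $R^dg_*\R=\bigoplus_j\ell^jP^{d-2j}$.
\end{proof}

\section{Proof of Theorem \ref{teo:HR}}\label{sec:HR}

Embed $U$ as a closed subvariety of $\C^N$. Let $\bar U\subset\PP^N$ be its closure, and let $\pi\colon Y\to\bar U$ be a projective resolution. The composition
$$\rho\colon H^d_c(U)\to H^d(\bar U)\xrightarrow{\pi^*}H^d(Y)$$
is a morphism of mixed Hodge structures, and it preserves the intersection forms. Its image $H$ is a Hodge substructure of $H^d(Y)$, and so is the radical $H_0$ of $\int_Y$ on $H$. We have $\Rad=\rho^{-1}(H_0)$ and $H_c^d(U)/\Rad\cong H/H_0$. The symmetric form $\epsilon_d\int_YC\gamma\cup\gamma'$ is non-degenerate on $H/H_0$. It therefore suffices to prove that
\begin{equation}\label{eq:semipos}
\epsilon_d\int_YC\gamma\cup\gamma\geq0\qquad\text{for all }\gamma\in H.
\end{equation}

Let $\omega$ be the pull-back to $Y$ of the Fubini-Study form. It is semi-positive, and it is positive outside a set of measure zero. The hyperplane class vanishes on $U$, so $[\omega]\cup\gamma=0$. Fix a K\"ahler form $\eta$ on $Y$. For $0<\tau\leq1$ the form $\omega_\tau:=\omega+\tau\eta$ is K\"ahler. Let $|\cdot|_\tau$ and $\|\cdot\|_\tau$ be its pointwise and $L^2$ norms, and let $v_\tau$ be the $\omega_\tau$-harmonic representative of $\gamma$.

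\medskip
\textsc{Step 1}: \emph{we have $\|\omega_\tau\wedge v_\tau\|_\tau\to0$ as $\tau\to0$.}

The compact set $\bar U$ is a retract of an open neighborhood in $\PP^N$. Hence $\gamma$ is represented by the pull-back $a$ of a closed smooth form on this neighborhood. Since $\omega_\tau\geq\omega$, the map $(Y,\omega_\tau)\to\PP^N$ does not increase lengths of tangent vectors. So $|a|_\tau$ is bounded on $Y$, uniformly in $\tau$.

If $\lambda_1,\dots,\lambda_d\geq0$ are the eigenvalues of $\omega$ with respect to $\eta$ at a point, then
$$|\tau\eta|_\tau^2=\sum_{i=1}^d\Bigl(\frac{\tau}{\lambda_i+\tau}\Bigr)^2.$$
This function is bounded by $d$ and tends to $0$ almost everywhere. The volume forms satisfy $\omega_\tau^d\leq\omega_1^d$. By dominated convergence, $\|\tau\eta\wedge a\|_\tau\to0$.

By the K\"ahler identities, $\omega_\tau\wedge v_\tau$ is harmonic. It is cohomologous to $\tau\eta\wedge a$, because $[\omega]\cup\gamma=0$. A harmonic form has the smallest norm in its class, so $\|\omega_\tau\wedge v_\tau\|_\tau\leq\|\tau\eta\wedge a\|_\tau\to0$.

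\medskip
\textsc{Step 2}: \emph{there is a constant $c$, depending only on $d$, such that every real $d$-form $v$ on a $d$-dimensional Hermitian vector space with K\"ahler form $\theta$ satisfies}
$$\epsilon_d\,Cv\wedge v\geq-c\,|\theta\wedge v|^2\,\mathrm{vol}.$$

Write $v=v'+v''$, where $\theta\wedge v'=0$ and $v''$ is divisible by $\theta$. This decomposition is direct, it is stable under $C$, and its two summands are orthogonal for the wedge product. The Hodge-Riemann relations of linear algebra give $\epsilon_d\,Cv'\wedge v'\geq0$ \cite[Section 1.2]{Hu}. The operator $\theta\wedge$ is injective on the second summand, so $|v''|$ is at most a constant times $|\theta\wedge v''|=|\theta\wedge v|$. This bounds the remaining term $Cv''\wedge v''$.

\medskip
Apply Step 2 to $v_\tau$ at each point of $Y$ and integrate. This gives
$$\epsilon_d\int_YC\gamma\cup\gamma\geq-c\,\|\omega_\tau\wedge v_\tau\|_\tau^2.$$
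The left side does not depend on $\tau$, and the right side tends to $0$ by Step 1. This proves (\ref{eq:semipos}). \qed

\section{A computation in the Witt group of perverse sheaves}\label{sec:Witt}

In this section we construct the functor $\Phi$, show that it detects Witt classes, and express $\Phi\langle Y\rangle$ through the invariant $h$.

\subsection{A family of double covers}\label{subsec:family}
Let $S$ be a smooth connected affine variety of dimension $s$. Consider
$$A:=S\times\C^N\subset\bar A:=S\times\PP^N,\qquad A_\infty:=\bar A\setminus A=\{x_0=0\}.$$
Let $E$ be the vector space of quadratic forms $f(x_0,\dots,x_N)$ with no $x_0^2$ term. Put $B_0:=S\times E$ and $B:=B_0\times\C$, so that $\dim B=s+r$ with $r:=\dim E+1$. Define
$$\cQ:=\bigl\{\bigl([x_0:\dots:x_N:z],(y,f,t)\bigr)\in\PP^{N+1}\times B\ :\ z^2=f(x)+tx_0^2\bigr\}.$$
It is projective over $B$, and it maps to $\bar A$ by $(y,[x])$. For a variety $Y$ over $\bar A$, put $\cQ_Y:=Y\times_{\bar A}\cQ$, with its projections
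$$Y\xleftarrow{\ p_Y\ }\cQ_Y\xrightarrow{\ q_Y\ }B.$$
Three properties can be read off the equation.
\begin{enumerate}
\item[(P1)] The map $p_Y$ is smooth with fibres $\C^r$. Indeed, on the chart $x_i=1$ one can solve for the coefficient of $x_i^2$.
\item[(P2)] The variety $\cQ_A$ is affine.
\item[(P3)] If $Y$ lies over $A_\infty$, the equation does not involve $t$. Hence, for every complex $G$ on $Y$, the complex $Rq_{Y!}p_Y^*G$ is pulled back from $B_0$.
\end{enumerate}

Let $V\in\Loc(B)$. For $b_0$ in a dense Zariski open subset of $B_0$, the stalks $V_{(b_0,t)}$ with $0<t\ll1$ form a local system. The monodromy of $t$ around $0$ acts on it. Let $V^-\in\Loc(B_0)$ be the generalized eigenspace for the eigenvalue $-1$. The functor $V\mapsto V^-$ is exact, it preserves perfect pairings, and it kills local systems pulled back from $B_0$. It induces a homomorphism $W(\Loc B)\to W(\Loc B_0)$, which we denote in the same way. For $V\in\cM(B)$ we have
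\begin{equation}\label{eq:negligible}
V^-=0\ \Longrightarrow\ \pol(V)^-=0,
\end{equation}
because the functor then kills all the simple subquotients of $V$.

For $F\in D^b_c(A)$ define
$$\Phi^k(F):=\bigl(\cH^{k-s}Rq_{A!}\,p_A^*F\bigr)^-\in\Loc(B_0),\qquad\Phi:=\Phi^0.$$
By (P1) we have $p_A^*\DD_A=\DD_{\cQ_A}[-2r]$. So a pairing $F\otimes F'\to\DD_A$ induces, through the trace map, a pairing
\begin{equation}\label{eq:pairing}
Rq_{A!}\,p_A^*F\otimes Rq_{A!}\,p_A^*F'\to\DD_B[-2r]=\R_B[2s],
\end{equation}
and hence a pairing $\Phi(F)\otimes\Phi(F')\to\R$.

\begin{lem}\label{lem:Phi}
The functor $\Phi$ preserves perfect pairings. If $F$ is perverse, then $\Phi^k(F)=0$ for $k\neq0$.
\end{lem}

\begin{proof}
Let $j\colon A\to\bar A$ be the inclusion. The cone $G$ of $j_!F\to Rj_*F$ is supported on $A_\infty$. As $p_{\bar A}$ is smooth and $q_{\bar A}$ is proper, the cone of $Rq_{A!}\,p_A^*F\to Rq_{A*}\,p_A^*F$ is $Rq_{\bar A!}\,p_{\bar A}^*G$. It is pulled back from $B_0$ by (P3). We may therefore replace $Rq_{A!}$ by $Rq_{A*}$ in the definition of $\Phi^k$.

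Suppose that $F\otimes F'\to\DD_A$ is perfect. By Verdier duality, (\ref{eq:pairing}) becomes perfect when this replacement is made in one factor. Restricting to an open subset of $B$ where all the cohomology sheaves are local systems gives the first claim.

If $F$ is perverse, so is $p_A^*F[r]$. By (P2) and Artin's theorem, on such an open subset $Rq_{A!}\,p_A^*F$ lies in degrees $\geq r-\dim B=-s$, and $Rq_{A*}\,p_A^*F$ lies in degrees $\leq-s$. This gives the second claim.
\end{proof}

Thus $\Phi$ is exact on $\Perv(A)$ and takes Lagrangians to Lagrangians. If $F$ has a $(-1)^m$-symmetric pairing, we give $\Phi(F)$ the induced pairing multiplied by $(-1)^{m(m-s)}$. This sign depends on $m$ only through its parity, so we obtain a homomorphism
$$\Phi\colon W(\Perv A)\to W(\Loc B_0).$$
It preserves the two summands $W_+$, $W_-$ if $s$ is even, and exchanges them if $s$ is odd. We also apply it to classes on closed subvarieties of $A$, by extension by zero.

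\subsection{Detection of Witt classes}

\begin{propo}\label{prop:detect}
Let $X$ be any variety and let $\delta\in W(\Perv X)$ be non-zero. There exist an \'etale morphism $e\colon X'\to X$ and a closed embedding $X'\subset A=S\times\C^N$ as above, such that $\Phi(e^*\delta)\neq0$.
\end{propo}

\begin{proof}
Since $\Phi$ keeps the summands $W_+$ and $W_-$ apart, we may assume that $\delta$ lies in one of them. By Lemma \ref{lem:witt} it is the class of a semi-simple anisotropic form $P\neq0$. Take a small affine neighborhood $j\colon X_0\to X$ of a general point of a component of the support of $P$. We can arrange that:
\begin{itemize}
\item[$-$] the support $S$ of $j^*P$ is smooth and connected, of dimension $s$ say;
\item[$-$] $j^*P=\cL[s]$ for a non-zero local system $\cL$ on $S$;
\item[$-$] there is a morphism $X_0\to\C^s$ whose restriction to $S$ is \'etale.
\end{itemize}
As $P$ is semi-simple, it contains $j_{!*}\cL[s]$. The functor $j_{!*}$ is fully faithful, preserves injections and commutes with duality. So an isotropic subsystem $\cL'\subset\cL$ gives an isotropic subobject $j_{!*}\cL'[s]\subset P$. It follows that $\cL$ is anisotropic.

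The affine variety $X_0\times_{\C^s}S$ is \'etale over $X_0$. The preimage of $S$ in it is $S\times_{\C^s}S$, which is the disjoint union of the diagonal $\Delta\cong S$ and another closed subset. Choose a regular function equal to $1$ on $\Delta$ and to $0$ on the other subset, and let $X'$ be the locus where it does not vanish. Then $e\colon X'\to X$ is \'etale and $e^{-1}(S)=\Delta$. The second projection $X'\to S$ is a retraction onto $\Delta$. Hence $\mathcal O(X')$ is generated as an $\mathcal O(S)$-algebra by finitely many functions vanishing on $\Delta$. They give a closed embedding $X'\subset S\times\C^N$ with $\Delta=S\times\{0\}$.

Now $e^*P$ is $\cL[s]$ placed on $\Delta$, and $\cQ_\Delta\to B$ is the double cover $z^2=t$. The monodromy around $t=0$ exchanges the two sheets. So $\Phi(e^*P)$ is the pull-back of $\cL$ to $B_0$, with its pairing multiplied by $\pm2$. The fundamental group of any dense Zariski open subset of $B_0=S\times E$ surjects onto $\pi_1(S)$. Thus $\Phi(e^*P)$ is anisotropic, and its class is non-zero by Lemma \ref{lem:witt}.
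\end{proof}

\subsection{An identity in the Witt group of local systems}

\begin{propo}\label{prop:identity}
Let $Y$ have pure dimension $m$, and let $g\colon Y\to A$ be a morphism. Assume that either
\begin{enumerate}
\item[(i)] $Y$ is smooth and $g$ is projective; or
\item[(ii)] $Y$ is a rational homology manifold and $g$ is a closed embedding.
\end{enumerate}
Then $\Phi\langle Y\rangle=h[\cQ_Y]^-$.
\end{propo}

\begin{proof}
Put $d:=m-s$, $F:=Rg_*\R_Y[m]$ and $V^k:=R^kq_{Y!}\R\in\cM(B)$. The variety $\cQ_Y$ has pure dimension $m+r$. So a general fibre of $q_Y$ is empty or of pure dimension $d$, and $q_Y$ is smooth along a dense open subset of it. By base change, $Rq_{A!}\,p_A^*F=Rq_{Y!}\R[m]$, and therefore $\Phi^k(F)=(V^{d+k})^-$.

The pairing (\ref{eq:pairing}) on $V^d$ is the cup product followed by integration over the fibres, up to the sign $(-1)^{md}$ that comes from moving the shift $[m]$ past a class of degree $d$. Our normalization cancels this sign. By Lemma \ref{lem:Phi}, the functor $\Phi$ turns both arrows
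$$F\leftarrow{}^p\tau_{\leq0}F\to\pH^0F$$
into isomorphisms. The pairings of $F$ and $\pH^0F$ have the same pull-back to the middle term. Hence $\int$ is perfect on $(V^d)^-$, and
\begin{equation}\label{eq:PhiY}
\Phi\langle Y\rangle=\bigl[(V^d)^-,\textstyle\int\bigr].
\end{equation}

\textsc{Case} (i). Embed $Y$ as a closed subvariety of some $\PP^M\times A$, and resolve its closure in $\PP^M\times\bar A$ without modifying $Y$. We obtain a smooth variety $\bar Y$, projective over $\bar A$, such that $D:=\bar Y\setminus Y$ lies over $A_\infty$. By (P3), $(R^kq_{D!}\R)^-=0$ for all $k$. So $h[\cQ_D]^-=0$ by (\ref{eq:negligible}), and the natural map $(V^d)^-\to(R^dq_{\bar Y*}\R)^-$ is an isometry. The variety $\cQ_{\bar Y}$ is smooth by (P1), and it is projective over $B$. Proposition \ref{prop:index} gives
$$h[\cQ_Y]^-=h[\cQ_{\bar Y}]^-=\bigl[(R^dq_{\bar Y*}\R)^-,\textstyle\int\bigr]=\bigl[(V^d)^-,\textstyle\int\bigr].$$

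\textsc{Case} (ii). Here $F$ is perverse, so $(V^k)^-=0$ for $k\neq d$ by Lemma \ref{lem:Phi}. The fibres of $q_Y$ are affine by (P2). By Theorem \ref{teo:HR}, the radical $\Rad$ of the flat pairing $\int$ on $V^d$ is a subobject in $\cM(B)$, and $\epsilon_d\int$ is a polarization of weight $d$ of $V^d/\Rad$. We have $\Rad^-=0$, because $\int$ is perfect on $(V^d)^-$. Now (\ref{eq:negligible}) and (\ref{eq:pol}) give
$$h[\cQ_Y]^-=(-1)^d\pol(V^d/\Rad)^-=\bigl[(V^d)^-,\textstyle\int\bigr].$$

In both cases the result follows from (\ref{eq:PhiY}).
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}
Write
\begin{equation}\label{eq:relation}
[id_X]=\sum_in_i[Y_i\to X]\in K_0(var/X),
\end{equation}
with each $Y_i$ smooth, of pure dimension, and projective over $X$. The homomorphism (\ref{eq:WOmega}) sends
$$\delta:=\sum_in_i\langle Y_i\rangle-\langle X\rangle\in W(\Perv X)$$
to $sd_\R[id_X]-[\R_X[n],\sigma_X]$. So it is enough to prove that $\delta=0$.

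Suppose that $\delta\neq0$. The hypotheses on $X$ and on the $Y_i$, the relation (\ref{eq:relation}) and the formation of $\delta$ are all compatible with \'etale base change. By Proposition \ref{prop:detect} we may therefore assume that $X$ is closed in $A$ and that $\Phi(\delta)\neq0$. But Proposition \ref{prop:identity} gives
$$\Phi(\delta)=h\Bigl(\sum_in_i[\cQ_{Y_i}]-[\cQ_X]\Bigr)^-.$$
Pulling back (\ref{eq:relation}) along $p_X$ shows that the argument of $h$ is zero in $K_0(var/B)$. This is a contradiction. \qed

\begin{re}
Theorem \ref{teo:main} fails for rational coefficients \cite[Proposition 2]{FPS}. The step of our proof that requires real coefficients is Lemma \ref{lem:pol}, where we take an eigenvalue and its square root.
\end{re}

\end{document}
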